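\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}

\title[Multiwavelets of Alpert-Daubechies type]{Multiwavelets of Alpert-Daubechies type and totally positive matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every dilation $m$, every multiplicity $r$ and every $N$ there is an orthonormal multiwavelet basis with $mN$ terms in the scaling relation and $rN$ vanishing moments. For $m=2$ the extreme cases $N=1$ and $r=1$ are the theorems of Alpert and of Daubechies. The number $rN$ is the largest possible when $m>N$. The proof replaces spectral factorization by an orthogonal elimination that preserves total positivity. The same method gives, for every doubling measure on the real line, an orthonormal wavelet basis with the supports, the filter lengths and the vanishing moments of the Daubechies wavelets.
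\end{abstract}

\maketitle

\section{Introduction}

An orthonormal wavelet basis compresses smooth functions and integral operators well if its elements have short supports and many vanishing moments. These two requirements compete, and two classical constructions settle the competition in opposite situations. Daubechies \cite{Daub} uses one scaling function and obtains $N$ vanishing moments from a scaling relation with $2N$ terms; see \cite{Heller} for other dilations. Alpert \cite{Alpert} uses a scaling relation with two terms and obtains $r$ vanishing moments from $r$ scaling functions. Alpert's multiresolution analysis was studied by Geronimo and Marcell\'an \cite{GerMar} and by Geronimo and Iliev \cite{GerIliev}. Geronimo, Iliev and Van Assche \cite{GIVA} then expressed the multiwavelets with the largest number of zero moments in terms of Legendre-Angelesco polynomials, and computed them by Cholesky factorization.

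One of the reasons for introducing multiwavelets was to gain vanishing moments from the multiplicity and from the length of the scaling relation at the same time \cite{StrangStrela}, \cite{Keinert}. Many orthonormal examples have been found, by fractal interpolation \cite{GHM}, by intertwining and orthogonal polynomials \cite{DGH96,DGH99}, by matrix spectral factorization \cite{KCK}, and by solving the nonlinear design equations in small cases \cite{ChuiLian,LebSel,LebVet}. We are not aware of a general result in which the gains of Alpert and Daubechies multiply. In this paper we prove one: $r$ scaling functions and $2N$ terms give $rN$ vanishing moments.

The basic step of our construction needs no translation invariance, and so it also applies to irregular grids and to weighted spaces. The known bases in that setting include biorthogonal wavelets obtained by lifting \cite{DGSS}, orthonormal wavelets with one vanishing moment \cite{GirSwe,AusHyt}, and orthonormal bases with several functions per interval, such as those of \cite{ABGH} and the weighted Alpert wavelets of \cite{RSW}. We obtain orthonormal bases with one wavelet per dyadic interval, $p$ vanishing moments and filters of length $2p$. The closest earlier method is the orthogonalization of moment matrices on disjoint clusters of points \cite{ABCR,TauschWhite,GMQ}. Our clusters overlap, and total positivity is what keeps the resulting process from degenerating.

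The results are stated in Section \ref{sec:results}. Section \ref{sec:positive} contains what we need about total positivity, and Section \ref{sec:elim} describes the elimination. In Section \ref{sec:periodic} a fixed point argument produces the matrices in the scaling relation, and in Section \ref{sec:functions} we show that they generate an orthonormal basis. Doubling measures are treated in Section \ref{sec:doubling}.

\section{Multiwavelets with many vanishing moments}
\label{sec:results}

Fix integers $m\ge2$, $r\ge1$, $N\ge1$, and put $q=(m-1)r$. Let $\Phi=(\phi_1,\ldots,\phi_r)^T$ and $\Psi=(\psi_1,\ldots,\psi_q)^T$ be vectors of real, compactly supported $L^2$-functions such that
\begin{equation}\label{scaling}
 \Phi(x)=\sqrt m\sum_{n=0}^{mN-1}C_n\Phi(mx-n),\qquad
 \Psi(x)=\sqrt m\sum_{n=0}^{mN-1}D_n\Phi(mx-n)
\end{equation}
for real matrices $C_n,D_n$. Let $V_j$ be the closed span of the functions $\phi_i(m^jx-k)$, $k\in\Z$. We call $(\Phi,\Psi)$ an \emph{orthonormal system of type $(m,r,N)$} if
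\begin{enumerate}
\item the integer translates of the $\phi_i$ and $\psi_i$ together form an orthonormal basis of $V_1$;
\item the functions $m^{j/2}\psi_i(m^jx-k)$, $j,k\in\Z$, form an orthonormal basis of $L^2(\R)$.
\end{enumerate}
By \eqref{scaling}, $\Phi$ and $\Psi$ are supported in $[0,L]$, where
\[ L=\frac{mN-1}{m-1}=N+\frac{N-1}{m-1}. \]
A function has $p$ vanishing moments if it is orthogonal to the polynomials of degree $<p$. The system has \emph{order} $p$ if every $\psi_i$ has $p$ vanishing moments.

\begin{theorem}\label{thm:main}
For all $m\ge2$, $r\ge1$ and $N\ge1$ there is an orthonormal system of type $(m,r,N)$ and order $rN$. Its wavelets can be chosen so that
\begin{equation}\label{moments}
 \int\psi_i(x)\,x^\ell\,dx=0,\qquad 0\le \ell\le rN+i-2,\quad 1\le i\le q .
\end{equation}
No orthonormal system of type $(m,r,N)$ has order larger than $r\lfloor L\rfloor$. In particular $rN$ is the maximal order when $m>N$.
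\end{theorem}

For $m=2$ and $N=1$, \eqref{moments} is Alpert's moment condition. A scalar wavelet system can always be regrouped into one of multiplicity $r$ by taking $\phi_i(x)=\sqrt r\,\phi(rx-i+1)$, but this only gives order $r(N-1)+1$ for type $(m,r,N)$. For instance, with dilation $2$ and support $[0,3]$ regrouping gives $r+1$ vanishing moments, and Theorem \ref{thm:main} gives $2r$.

A Borel measure $\mu$ on $\R$ is \emph{doubling} if $0<\mu(2I)\le C\mu(I)<\infty$ for all bounded intervals $I$ of positive length.

\begin{theorem}\label{thm:doubling}
Let $\mu$ be a doubling measure on $\R$ and let $p\ge1$. There are real functions $\phi_{j,k},\psi_{j,k}\in L^2(\mu)$, $j,k\in\Z$, supported in $2^{-j}[k-p+1,k+p]$, with the following properties:
\begin{enumerate}
\item the $\psi_{j,k}$ form an orthonormal basis of $L^2(\mu)$;
\item $\int\psi_{j,k}(x)x^\ell\,d\mu(x)=0$ for $0\le\ell<p$;
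\item for each $j$, the families $\{\phi_{j,k},\psi_{j,k}\}_{k\in\Z}$ and $\{\phi_{j+1,n}\}_{n\in\Z}$ are orthonormal bases of the same space, and $\phi_{j,k}$ and $\psi_{j,k}$ are linear combinations of the $2p$ functions $\phi_{j+1,n}$ with $2k-p+1\le n\le 2k+p$.
\end{enumerate}
\end{theorem}

Both results are existence theorems. We give no closed formulas, and we make no claim about uniqueness or continuity of the functions. The order $rN$ is also maximal when $r=1$ \cite{Daub,Heller}, but we do not know whether it is maximal when $r\ge2$ and $m\le N$.

\section{Totally positive matrices}
\label{sec:positive}

Let $X$ be a real matrix with $p$ columns whose rows $x_n$ are indexed by an interval of integers, possibly infinite. For a set $I$ of $j\le p$ row indices, $X[I]$ denotes the minor formed by these rows, in increasing order, and the first $j$ columns. We write $X[a:b]$ when $I=\{a,\ldots,b\}$. We call $X$ \emph{positive} if all the $X[I]$ are positive. By Fekete's lemma \cite[Chapter 2]{Pinkus} it is enough to check this when $I$ is an interval.

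The basic example has rows $x_n=\int(1,x,\ldots,x^{p-1})\,d\mu_n(x)$, where the nonzero positive measures $\mu_n$ live on disjoint bounded intervals ordered from left to right, as in an Angelesco system. Then $X[I]$ is an integral of a positive Vandermonde determinant. If $U$ is upper triangular, then $(XU)[I]=U_{11}\cdots U_{jj}X[I]$.

Suppose the first column $(x_{n,1})$ of $X$ is positive, and put $\xi_n=x_n/x_{n,1}$. Let $\partial X$ be the matrix with rows $\xi_{n+1}-\xi_n$, with the zero first column removed. Row operations give
\begin{equation}\label{derived}
 X[a:b]=x_{a,1}\cdots x_{b,1}\,(\partial X)[a:b-1],
\end{equation}
so that $X$ is positive if and only if $\partial X$ is.

For a positive $X$ and $a\le b$ we put
\[ A_a=X[a:a+p-1],\qquad \Delta(a,b)=\det\sum_{n=a}^{b+p-1}x_n^Tx_n . \]
Thus $\Delta(a,a)=A_a^2$. The \emph{null vectors} $g_i$ of $X$ are defined by
\begin{equation}\label{null}
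 g_i(n)=(-1)^n\,\frac{X[\{i,\ldots,i+p\}\setminus\{n\}]}{\Delta(i,i+1)^{1/2}},\qquad i\le n\le i+p,
\end{equation}
and $g_i(n)=0$ otherwise. They are unit vectors by the Cauchy-Binet formula, and $\langle g_i,g_l\rangle\ge0$. A sequence supported in $[i,i+p]$ is orthogonal to the columns of $X$ if and only if it is a multiple of $g_i$.

\begin{proposition}\label{prop:ends}
If $X$ is positive and $i<n<i+p$, then $|g_i(n)|\ge|g_i(i+p)|\,|g_n(n)|$.
\end{proposition}

\begin{proof}
Put $e=l+p+1$ and let $d(a,b)$ be the minor formed by the rows $l,\ldots,e$ other than $a$ and $b$. For $l<a<b<e$ the Pl\"ucker relation
\[ d(l,b)\,d(a,e)=d(l,a)\,d(b,e)+d(l,e)\,d(a,b) \]
shows that $|g_{l+1}/g_l|$ increases on $[l+1,l+p]$. Multiplying over $i\le l<n$ we see that $|g_n/g_i|$ increases on $[n,i+p]$. Compare the two endpoints and use $|g_n(i+p)|\le1$.
\end{proof}

Now fix an index $t$, put $\eta_l=|g_t(t+l)|$ for $0\le l\le p$, and define the rows
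\[ \beta_l=\sum_{i=0}^l(-1)^{l-i}\eta_i\,x_{t+i}. \]
Then
\begin{equation}\label{beta}
 \beta_{-1}=\beta_p=0,\qquad \eta_l\,x_{t+l}=\beta_l+\beta_{l-1},\quad 0\le l\le p .
\end{equation}
The next result is a discrete analogue of knot removal for splines.

\begin{proposition}\label{prop:beta}
If $X$ is positive, then so is the matrix $\widetilde X$ obtained by replacing the $p+1$ rows $x_t,\ldots,x_{t+p}$ by the $p$ rows $\beta_0,\ldots,\beta_{p-1}$.
\end{proposition}

\begin{proof}
Consider a minor of $\widetilde X$ with consecutive rows. If it contains $\beta_0$, or $\beta_{p-1}$, or none of the $\beta_l$, then row operations based on \eqref{beta} turn it into a positive multiple of some $X[I]$. So it suffices to show that the $p\times p$ matrix $\beta$ with rows $\beta_0,\ldots,\beta_{p-1}$ is positive. This involves only the rows $x_t,\ldots,x_{t+p}$, and the normalization of $\eta$ plays no role. We take $t=0$ and use induction on $p$. The case $p=1$ is clear.

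Let $b_l$ be the first entry of $\beta_l$. Then $b_0>0$, $b_{-1}=b_p=0$, and $\eta_lx_l=(b_l+b_{l-1})\xi_l$. Summation by parts gives
\[ \beta_l=b_l\xi_l+\beta^*_{l-1},\qquad \beta^*_l=\sum_{i=0}^l(-1)^{l-i}b_i(\xi_{i+1}-\xi_i). \]
For $l=p$ this says $\beta^*_{p-1}=0$. Hence $((-1)^ib_i)_{i=0}^{p-1}$ is a multiple of a null vector of $\partial X$, and $b_0,\ldots,b_{p-1}$ are positive. By the induction hypothesis for $\partial X$, the rows $\beta_0^*,\ldots,\beta_{p-2}^*$, without their first entries, form a positive matrix. Since $b_l(\xi_{l+1}-\xi_l)=\beta_l^*+\beta^*_{l-1}$, we have
\[ \frac{\beta_{l+1}}{b_{l+1}}-\frac{\beta_l}{b_l}=\Bigl(\frac1{b_l}+\frac1{b_{l+1}}\Bigr)\beta^*_l . \]
So $\partial\beta$ is positive, and therefore $\beta$ is positive.
\end{proof}

\section{Orthogonal elimination}
\label{sec:elim}

In this section $X$ is a positive matrix with rows $x_0,x_1,\ldots$.

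\subsection{One step}
We split off the null vector $g_t$, which will become a wavelet, and choose an orthonormal basis of its complement. Let $e_0,\ldots,e_p$ be the standard basis of $\R^{p+1}$ and put
\[ h_l=\sum_{i=l}^p(-1)^i\eta_ie_i,\qquad R_l=\|h_l\|,\qquad
 e_l'=\frac{R_{l+1}^2e_l-(-1)^l\eta_l\,h_{l+1}}{R_lR_{l+1}}\quad(0\le l<p). \]
Note that $R_0=1$ and $R_p=\eta_p$. The pair $e_l',h_l/R_l$ is a rotation of the pair $e_l,h_{l+1}/R_{l+1}$. Hence
\begin{equation}\label{helmert}
 e_l',\ldots,e_{p-1}',\,h_l/R_l\ \text{ is an orthonormal basis of }\operatorname{span}(e_l,\ldots,e_p).
\end{equation}
This is the classical Helmert basis. The \emph{elimination at $t$} is the operator $E$ on sequences given by
\[ (Ec)_n=\begin{cases} c_n, & n<t,\\
 \langle e'_{n-t},(c_t,\ldots,c_{t+p})\rangle, & t\le n<t+p,\\
 c_{n+1}, & n\ge t+p.\end{cases} \]
It satisfies $EE^T=I$ and $E^TE=I-g_tg_t^T$. The formula for $e'_l$ gives two support properties:
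\begin{enumerate}
\item[(S1)] $(Ec)_n$ depends only on the $c_k$ with $k\ge n$;
\item[(S2)] if $c\perp g_t$ and $c_k=0$ for $k<n$, where $n\le t+p$, then $(Ec)_k=0$ for $k<n$.
\end{enumerate}
We put $X'=EX$ and use primes for the quantities that belong to $X'$.

\begin{proposition}\label{prop:step}
\textup{(a)} Let $X^\circ$ be $X$ with the row $x_{t+p}$ deleted and the later rows renumbered. Then $X'$ is positive and
\[ X'[I]\ge \frac{A_t}{A_t'}\,X^\circ[I]\quad\text{for every } I. \]
\textup{(b)} Let $\pi(a)=a$ for $a\le t$ and $\pi(a)=a-1$ for $a>t$. Then $\Delta'(\pi(a),\pi(b))\ge\Delta(a,b)$ for all $a\le b$.
\end{proposition}

\begin{proof}
From \eqref{beta} we find, for $0\le l<p$,
\begin{equation}\label{newrows}
 x'_{t+l}=\frac{R_{l+1}}{R_l}\cdot\frac{\beta_l+\beta_{l-1}}{\eta_l}+\frac{\eta_l}{R_lR_{l+1}}\,\beta_l .
\end{equation}
Equations \eqref{beta} and \eqref{newrows} give $X=B\widetilde X$, $X^\circ=B^\circ\widetilde X$ and $X'=B'\widetilde X$, where $B$, $B^\circ$ and $B'=EB$ are lower bidiagonal with nonnegative entries. Since $g_t^TB=0$, we have $B'^TB'=B^TB$. Every minor of a bidiagonal matrix is the product of the diagonal entries of the corresponding submatrix. Hence these minors are nonnegative, and they increase with the entries.

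(a) By \eqref{newrows}, $B'$ dominates entrywise the matrix obtained from $B^\circ$ by multiplying row $t+l$ by $R_{l+1}/R_l$, $0\le l<p$. These factors are at most $1$ and their product is $\eta_p$. The Cauchy-Binet formula and Proposition \ref{prop:beta} give $X'[I]\ge\eta_pX^\circ[I]>0$. The rows $x'_t,\ldots,x'_{t+p-1},0$ are an orthogonal transform of $x_t,\ldots,x_{t+p}$, so $\Delta(t,t+1)=(A_t')^2$. Hence $\eta_p=A_t/A_t'$ by \eqref{null}.

(b) By \eqref{helmert} we have, in the sense of quadratic forms,
\[ \sum_{i=l}^{p}x_{t+i}^Tx_{t+i}\ \ge\ \sum_{i=l}^{p-1}x_{t+i}'^Tx'_{t+i}, \]
with equality for $l=0$. The equality settles the case $a\le t<b$. Subtracting the inequality from the equality gives $\sum_{i<l}x_{t+i}^Tx_{t+i}\le\sum_{i<l}x_{t+i}'^Tx'_{t+i}$ for $l\le p$, which settles the case $b\le t$.

Finally let $a>t$ and $S=\{a-1,\ldots,b+p-2\}$. Let $B_1$ consist of the rows $a,\ldots,b+p-1$ of $B$, and let $B_1'$ consist of the rows of $B'$ with index in $S$. By Cauchy-Binet,
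\[ \Delta(a,b)=\sum_{|I|=|J|=p}\widetilde X[I]\,\widetilde X[J]\,\det(B_1^TB_1)_{I,J}. \]
The same formula with $B_1'$ gives $\Delta'(a-1,b-1)$, and all terms in both sums are nonnegative. The columns of $B_1$ outside $S$ vanish, so only $I,J\subset S$ contribute to the first sum. The columns of $B'$ with index in $S$ have all their nonzero entries in $B_1'$. Hence, for $I,J\subset S$,
\[ \det(B_1'^TB_1')_{I,J}=\det(B'^TB')_{I,J}=\det(B^TB)_{I,J}\ge\det(B_1^TB_1)_{I,J}, \]
where the inequality is Cauchy-Binet once more.
\end{proof}

The action of $E$ on the null vectors has a simple sign pattern.

\begin{proposition}\label{prop:signs}
One has $Eg_t=0$, and $Eg_i$ is a positive multiple of $g_i'$ for $i<t$. Furthermore $Eg_i=-g'_{i-1}$ for $i>t+p$, and
\[ Eg_i=-\sum_{l=t}^{i-1}\lambda_{il}\,g_l',\qquad \lambda_{il}>0,\quad t<i\le t+p . \]
If the nonzero entries of $g_t,\ldots,g_{t+p}$ have modulus at least $\delta$, then $\lambda_{il}\ge\delta^3$.
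\end{proposition}

\begin{proof}
Since $E^TX'=X$, the operator $E$ maps vectors orthogonal to the columns of $X$ to vectors orthogonal to the columns of $X'$. For $i<t$, the vector $Eg_i$ is supported in $[i,i+p]$ by (S1), and its entry at $i$ is $g_i(i)$. For $i>t+p$ it is a shift of $g_i$, and the sign comes from the factor $(-1)^n$ in \eqref{null}.

For $t\le i\le t+p$ put $\gamma_i=\langle g_i,g_t\rangle\in[\delta^2,1]$ and $u_i=g_i/\gamma_i$. For $t\le l<t+p$ the vector $u_{l+1}-u_l$ is orthogonal to $g_t$ and supported in $[l,l+p+1]$. By (S2) its image is supported in $[l,l+p]$, and the last entry of the image is $g_{l+1}(l+p+1)/\gamma_{l+1}$. Hence
\[ E(u_{l+1}-u_l)=-\|u_{l+1}-u_l\|\,g_l',\qquad \|u_{l+1}-u_l\|\ge\delta . \]
Sum over $t\le l<i$, use $Eu_t=0$, and multiply by $\gamma_i$.
\end{proof}

\subsection{The sweep}
From now on $p=rN$. A \emph{block} is a group of $r$ rows with indices $kr,\ldots,kr+r-1$. Semicolons denote matrices stacked on top of each other. We write $X=(s_0;y_0;y_1;\ldots)$, where $s_0$ consists of $N-1$ blocks and each $y_k$ is one block.

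\emph{Stage $k$} consists of $q=(m-1)r$ successive eliminations at $t=kr$. The \emph{sweep} consists of the stages $0,1,2,\ldots$. All matrices that occur are positive by Proposition \ref{prop:step}. Before stage $k$ the matrix has the form
\[ X^{(k)}=(z_0;\ldots;z_{k-1};\,s_k;\,y_{mk};y_{mk+1};\ldots), \]
where the $z_i$ are blocks and the \emph{state} $s_k$ has $N-1$ blocks. Stage $k$ is described by an orthogonal matrix $O_k$ with
\begin{equation}\label{stage}
 O_k\,(s_k;y_{mk};\ldots;y_{mk+m-1})=(z_k;s_{k+1};0).
\end{equation}
The last $q$ rows record the inner products with the vectors $h_0$ of the successive eliminations. The output of the sweep is the positive matrix $Z=(z_0;z_1;\ldots)$. In the language of filter banks, \eqref{stage} is a lossless state space realization \cite{Vaid}.

Apply the same matrices $O_k$ to an arbitrary sequence $c$ in place of a column of $X$. The first $r$ outputs of each stage form a sequence $\cC c$, and the last $q$ outputs form a sequence $\cD c$. Thus $\cC X=Z$ and $\cD X=0$.

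\begin{proposition}\label{prop:sweep}
\textup{(a)} For $k\ge N-1$, the state before stage $k$ and the outputs of stage $k$ involve only the entries of $c$ in the rows of $y_{m(k-N+1)},\ldots,y_{mk+m-1}$. The map $c\mapsto(\cC c,\cD c)$ is an orthogonal map from $\ell^2$ onto $\ell^2\oplus\ell^2$.

\textup{(b)} For $k\le l$ one has
\[ \Delta_Z(kr,lr)\ge\Delta_X\bigl(mkr,(ml+m-1)r\bigr),\qquad \det(s_k;y_{mk})\ge A_{mkr}(X). \]

\textup{(c)} Put $\rho_k=\det(s_k;y_{mk})/\det(z_k;s_{k+1})$. For $k<l$, every minor $X^{(l)}[I]$ is at least $\rho_k\cdots\rho_{l-1}$ times the corresponding minor of
\[ (z_0;\ldots;z_{k-1};\,s_k;\,y_{mk};y_{m(k+1)};\ldots;y_{ml};\,y_{ml+1};y_{ml+2};\ldots). \]
\end{proposition}

\begin{proof}
By (S1), the $i$th block of the new state depends only on the new inputs and on the blocks of the old state with index larger than $i$. So a state is forgotten after $N-1$ stages, which is the first claim. For finitely supported $c$ the state is therefore eventually zero, and $\|c\|^2=\|\cC c\|^2+\|\cD c\|^2$. Any finite set of rows of $\cC$ and $\cD$ belongs to a finite product of orthogonal matrices, so the rows are orthonormal. This proves (a).

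The maps $\pi$ of stage $k$ together fix the indices below $kr$, send $kr,\ldots,kr+q$ to $kr$, and lower the larger indices by $q$. Hence the index $mkr$ arrives at $kr$ before stage $k$, the index $mkr+q$ arrives there during stage $k$, and both stay there. So (b) follows from Proposition \ref{prop:step}(b). Part (c) follows from Proposition \ref{prop:step}(a), because the factors in one stage telescope to $\rho_k$ and the deleted rows are those of $y_{mk+1},\ldots,y_{mk+m-1}$.
\end{proof}

Since $Z$ is positive, the sweep can be repeated. For $m=2$, $r=1$ and $x_n=(1,t_n,\ldots,t_n^{p-1})$ we thus obtain, on \emph{every} grid $t_0<t_1<\cdots$, a multilevel orthogonal transform with $p$ vanishing moments and filters of length at most $2p$.

As an example take $p=2$ and $y_n=(1,n)$. Then $s_k$ is a multiple of $(1,2k+\tau_k)$ with $\tau_k<0$, and $\tau_{k+1}=(1-\tau_k)/(1-2\tau_k)-2$. The negative fixed point is $-(1+\sqrt3)/2$, and the corresponding rows of $\cC$ consist of the four Daubechies coefficients.

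\subsection{A contraction}
For a finitely supported sequence $a$ we put
\[ \|a\|_X=\Bigl\|\sum_i|a_i|\,g_i\Bigr\| . \]
Since $\langle g_i,g_l\rangle\ge0$, this increases with each $|a_i|$, and
\begin{equation}\label{norms}
 \Bigl\|\sum_ia_ig_i\Bigr\|\le\|a\|_X\le\sqrt{p+1}\,\|a\| .
\end{equation}
We call the sweep \emph{$\delta$-regular} if all nonzero entries of the null vectors of all matrices that occur in it have modulus at least $\delta$.

\begin{proposition}\label{prop:contract}
Let $N\ge2$ and suppose the sweep is $\delta$-regular. There is a $\theta\in(0,1)$, depending only on $\delta,m,r,N$, with the following property. For every finitely supported $a$ there is a finitely supported $b$ such that
\[ \cC\sum_ia_ig_i^X=\sum_ib_ig_i^Z,\qquad \|b\|_Z\le\theta\|a\|_X . \]
\end{proposition}

\begin{proof}
For each elimination let $\Lambda$ be the matrix of $E$ with respect to the null vectors, as given in Proposition \ref{prop:signs}. We obtain $b$ by applying the successive matrices $\Lambda$ to $a$; only finitely many of them have an effect. Replacing $a$ and each $\Lambda$ by their entrywise absolute values can only increase $\|b\|_Z$. So we assume $a\ge0$ and follow the evolution $a'=|\Lambda|a$.

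Consider one elimination, and put $u=\sum_{i<t}a_ig_i$ and $v=\sum_{i>t}a_ig_i$. By Proposition \ref{prop:signs}, $a'$ is the coefficient sequence of $E(u-v)$. Therefore
\begin{equation}\label{loss}
\begin{split}
 \|a\|_X^2-\|a'\|_{X'}^2&=\|u+v+a_tg_t\|^2-\|u-v\|^2+\langle u-v,g_t\rangle^2\\
 &\ge a_t^2+4\langle u,v\rangle+\langle u-v,g_t\rangle^2,
\end{split}
\end{equation}
and the last three terms are nonnegative. We also have
\begin{equation}\label{spread}
 a'_l\ge\delta^3a_i\qquad\text{if } t\le l<i\le t+p,\ \text{ or if } l=i-1\ge t .
\end{equation}

Let $a^{(k)}$ be the sequence before stage $k$, and let $\epsilon_k^2$ be the total loss \eqref{loss} in stage $k$. Put $\epsilon=\epsilon_k+\epsilon_{k+1}+\epsilon_{k+2}$. We claim that
\begin{equation}\label{claim}
 a^{(k)}_{kr+i}\le C\epsilon,\qquad 0\le i<mr,
\end{equation}
where $C$ denotes constants that depend only on $\delta,m,r,N$.

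First let $q\ge2$, and put $t=kr$. If $i\le q-1$, then by \eqref{spread} the coefficient at $t$ after $i$ eliminations is at least $\delta^{3i}a^{(k)}_{t+i}$. By \eqref{loss} it is at most $\epsilon_k$. If $q-1\le i\le p+q-2$, then after $q-2$ eliminations the index $t+i$ has moved into $[t+1,t+p]$. After one more elimination the coefficient at $t$ is at least $\delta^{3(q-1)}a^{(k)}_{t+i}$, and again it is at most $\epsilon_k$. Since $p\ge r+1$, we have $p+q-2\ge mr-1$, and \eqref{claim} follows.

If $q=1$, then $m=2$, $r=1$ and $p\ge2$. The case $i=0$ is as before. For $i=1$ it suffices, by \eqref{spread}, to bound $\alpha=a_k^{(k+1)}$. Put $\alpha'=a^{(k+1)}_{k+2}$. For $k+3\le n\le k+p+1$ we have $a_n^{(k+1)}\le\delta^{-3}a^{(k+2)}_{k+2}\le C\epsilon$. Hence \eqref{loss} in stage $k+1$ gives
\[ \delta^2\alpha\le\langle u,g_{k+1}\rangle\le\langle v,g_{k+1}\rangle+\epsilon\le\alpha'+C\epsilon . \]
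The supports of $g_k$ and $g_{k+2}$ meet, so it also gives $4\delta^2\alpha\alpha'\le\epsilon^2$. Multiplying the first inequality by $\alpha$ we find $\alpha\le C\epsilon$. This proves \eqref{claim}.

Before stage $k$, the index $mkr+i$ moves down to $kr+i$, one step per elimination. It lies within distance $p$ of $t$ in at most $p$ of these eliminations, and in the others its coefficient does not decrease. So $a_{mkr+i}\le\delta^{-3p}a^{(k)}_{kr+i}$. Summing the squares in \eqref{claim} gives
\[ \|a\|^2\le C\sum_k\epsilon_k^2=C\bigl(\|a\|_X^2-\|b\|_Z^2\bigr), \]
and \eqref{norms} completes the proof.
\end{proof}

Let $G$ be the matrix whose rows are the null vectors of $X$. It plays the role of a difference operator of order $p$. Suppose that $n$ successive sweeps, starting from $X$, are $\delta$-regular, and let $\cC_1,\ldots,\cC_n$ be their operators. Proposition \ref{prop:contract} and \eqref{norms} show that $\cC_n\cdots\cC_1G^T$ has norm at most $\sqrt{p+1}\,\theta^n$. Taking the transpose we get
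\begin{equation}\label{decay}
 \|G\,\cC_1^T\cdots\cC_n^T\,c\|\le\sqrt{p+1}\,\theta^n\|c\| .
\end{equation}

\section{Periodic matrices and the scaling relation}
\label{sec:periodic}

In this section $N\ge2$. We look for a sweep in which all stages are the same and whose output reproduces its input.

\subsection{Periodic matrices}
Let $\cW$ be the set of all $w=(w_1,\ldots,w_p)$, where each $w_j$ is a nonnegative sequence on $\Z$ with period $r$ and with sum $1$ over a period. This is a product of simplices. Its interior $\cW^\circ$ consists of the $w$ with positive entries. For a sequence $f$, define $Sf$ by $Sf(0)=0$ and $Sf(n+1)-Sf(n)=f(n)$. Let $X(w)$ be the matrix with rows indexed by $\Z$ and with columns $\sqrt{w_1}\,f_j$, $1\le j\le p$, where
\[ f_1=1,\qquad f_2=Sw_2,\qquad f_3=S(w_2Sw_3),\qquad f_4=S(w_2S(w_3Sw_4)),\quad\ldots . \]
This is a discrete form of P\'olya's representation of a Chebyshev system; see \cite{Karlin}. By \eqref{derived} and continuity,
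\begin{equation}\label{product}
 X(w)[n:n+j-1]=\prod_{i=0}^{j-1}\sqrt{w_1(n+i)}\ \prod_{l=2}^j\prod_{i=0}^{j-l}w_l(n+i).
\end{equation}
So $X(w)$ is positive for $w\in\cW^\circ$, and $X(w)[I]\ge0$ for all $w\in\cW$.

We have $f_2(n+r)=f_2(n)+1$. Induction on the number of nested sums then shows that $f_j(\cdot+r)-f_j-f_{j-1}$ is a linear combination of $f_1,\ldots,f_{j-2}$, with coefficients that are polynomials in $w$. Hence the blocks $y_k$ of $X(w)$ satisfy
\[ y_k=y_0T^k,\qquad k\in\Z, \]
where $T=T(w)$ is continuous in $w$ and upper triangular, with ones on the diagonal and on the superdiagonal. In particular the minors $X(w)[I]$ do not change when $I$ is translated by $r$.

Put $v_n(w)=\Delta_{X(w)}(0,(n-1)r)$. For every $w\in\cW$, some row $x$ of $y_0$ has a nonzero first entry. The first nonzero entry of $x(T-I)^k$ is then in position $k+1$, so $x,xT,\ldots,xT^{p-1}$ are linearly independent. Therefore
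\begin{equation}\label{vn}
 v_n(w)>0\qquad\text{for all } w\in\cW \text{ and } n\ge p .
\end{equation}

\subsection{The state map}
For $w\in\cW^\circ$, a \emph{state} is a $(p-r)\times p$ matrix $s$ for which $X=(s;y_0;y_1;\ldots)$ is positive. We use the coordinates
\[ \sigma=\bigl(\log X[n:n+j-1]\bigr)_{0\le n<p-r,\ 1\le j\le p}\in\R^d,\qquad d=p(p-r). \]
The minor $X[n:n+j-1]$ involves only the first $j$ entries of row $n$. It is affine in the $j$th entry, with slope $\pm X[n+1:n+j-1]$. So we can solve for the rows of $s$ from the bottom up. By Fekete's lemma every $\sigma\in\R^d$ corresponds to exactly one state, and this state depends continuously on $(w,\sigma)$.

Perform the sweep with $s_0=s$. The matrix $(s_1;y_m;y_{m+1};\ldots)T^{-m}=(s_1T^{-m};y_0;y_1;\ldots)$ is positive. Hence
\[ P_w(s)=s_1T^{-m} \]
defines a map $P_w:\R^d\to\R^d$, jointly continuous in $(w,\sigma)$. Multiplication by $T$ on the right does not change null vectors, so $P_w^k(s)=s_kT^{-mk}$.

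\begin{proposition}\label{prop:bounded}
There is a $c>0$, depending only on $m,r,N$, such that $\rho_k\ge c\,v_1(w)^{1/2}$ for every $w\in\cW^\circ$, every initial state and every $k\ge N-1$. The set $P_w^{2N-2}(\R^d)$ is bounded, uniformly for $w$ in compact subsets of $\cW^\circ$.
\end{proposition}

\begin{proof}
Let $k\ge N-1$. By Proposition \ref{prop:sweep}(a), each row of $s_kT^{-mk}$, $z_kT^{-mk}$ and $s_{k+1}T^{-mk}$ is a linear combination of the rows of $y_{-m(N-1)},\ldots,y_{m-1}$, with a unit vector of coefficients. So these rows are bounded, uniformly in $w$ and $s$. This bounds the denominator of $\rho_k$. The numerator is at least $v_1(w)^{1/2}$ by Proposition \ref{prop:sweep}(b). We also see that the coordinates of $P_w^{2N-2}(s)$ are bounded above.

For the lower bound apply Proposition \ref{prop:sweep}(c) with $k=N-1$ and $l=2N-2$. The blocks of $X^{(l)}$ with index at least $l$ are $(s_l;y_{ml};\ldots)$. The corresponding blocks of the comparison matrix are all blocks of $X(w)$, because $s_k$ ends with block $k+N-2=l-1$. Hence each minor that defines a coordinate of $P_w^l(s)$ is at least $(c\,v_1(w)^{1/2})^{N-1}$ times a fixed minor of $X(w)$.
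\end{proof}

Suppose now that $P_w(s)=s$. Then all the $O_k$ are equal, $s_k=sT^{mk}$ and $z_k=z_0T^{mk}$. The minors of $Z$ are invariant under translation by $r$. By \eqref{derived}, the first columns of $Z,\partial Z,\partial^2Z,\ldots$ are therefore positive sequences with period $r$. Normalizing them we obtain a point $w'=\mathcal L(w,\sigma)\in\cW^\circ$, which depends continuously on $(w,\sigma)$, such that
\begin{equation}\label{ZU}
 Z=X(w')\,U\qquad\text{(rows $n\ge0$)}
\end{equation}
with $U$ upper triangular with positive diagonal. The first columns of $s_0$ and $s_1$ agree, so comparing the norms of the first columns in \eqref{stage} gives $U_{11}^2=m$. Comparing superdiagonals in $UT(w)^m=T(w')U$ gives $U_{j+1,j+1}=mU_{jj}$. Thus
\begin{equation}\label{Ujj}
 U_{jj}=m^{j-1/2}.
\end{equation}

\subsection{The fixed point}
We use the following theorem of Zabreiko and Krasnosel'skii \cite{ZK} and Steinlein \cite{Steinlein}; see also \cite{Dold}. If $f:\R^d\to\R^d$ is continuous, $\ell$ is a prime, and the fixed points of the iterate $f^\ell$ form a bounded set, then the Brouwer degrees of $I-f$ and $I-f^\ell$ on a large ball are congruent modulo $\ell$.

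\begin{proposition}\label{prop:fixed}
There exist $w\in\cW^\circ$ and $\sigma\in\R^d$ with $P_w(\sigma)=\sigma$ and $\mathcal L(w,\sigma)=w$.
\end{proposition}

\begin{proof}
\emph{Step 1: approximate solutions.} Fix $w^\circ\in\cW^\circ$. For a prime $\ell\ge2N-2$ the map $P_{w^\circ}^\ell$ has bounded range, so $I-P^\ell_{w^\circ}$ has degree $1$ on large balls. By the theorem just quoted, $I-P_{w^\circ}$ has nonzero degree.

For $0<\varepsilon<1$ let $\cW_\varepsilon=(1-\varepsilon)\cW+\varepsilon w^\circ$, a compact convex subset of $\cW^\circ$. The map $\mathcal L$ is defined on the closed subset of $\cW_\varepsilon\times\R^d$ where $P_w(\sigma)=\sigma$. By Tietze's theorem it extends to a continuous map $\cW_\varepsilon\times\R^d\to\cW$. For $w$ in the affine hull of $\cW$, let $\bar w$ be the nearest point of $\cW_\varepsilon$. Consider
\[ F_\tau(w,\sigma)=\Bigl(w^\circ+\tau(1-\varepsilon)\bigl(\mathcal L(\bar w,\sigma)-w^\circ\bigr),\ P_{w^\circ+\tau(\bar w-w^\circ)}(\sigma)\Bigr),\qquad 0\le\tau\le1 . \]
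The first component lies in $\cW_\varepsilon$. By Proposition \ref{prop:bounded} the fixed points of all the $F_\tau$ lie in one bounded set. The degree of $I-F_0$ equals that of $I-P_{w^\circ}$, so $F_1$ has a fixed point $(w_\varepsilon,\sigma_\varepsilon)$. It satisfies
\[ P_{w_\varepsilon}(\sigma_\varepsilon)=\sigma_\varepsilon,\qquad w_\varepsilon=(1-\varepsilon)w_\varepsilon'+\varepsilon w^\circ,\qquad w'_\varepsilon=\mathcal L(w_\varepsilon,\sigma_\varepsilon). \]
Along a sequence $\varepsilon\to0$, both $w_\varepsilon$ and $w'_\varepsilon$ converge to a point $w\in\cW$. It suffices to show that $w\in\cW^\circ$. Indeed, the $\sigma_\varepsilon$ are then bounded by Proposition \ref{prop:bounded}, and we can pass to the limit.

\emph{Step 2: minors that consist of whole blocks.} Apply Proposition \ref{prop:sweep}(b) with $k=N-1$ and $l=k+n-1$. With \eqref{ZU} and \eqref{Ujj} it gives $m^{p^2}v_n(w'_\varepsilon)\ge v_{mn}(w_\varepsilon)$. In the limit,
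\[ m^{p^2}v_n(w)\ge v_{mn}(w),\qquad n\ge1 . \]
Iterating this and using \eqref{vn} we get $v_1(w)>0$, that is, $X(w)[0:p-1]>0$. Since $p\ge2r$, formula \eqref{product} shows that $w_1,\ldots,w_r$ have no zeros. Consequently
\begin{equation}\label{short}
 X(w)[I]>0\quad\text{for every interval $I$ of at most $r$ indices.}
\end{equation}

\emph{Step 3: the remaining minors.} Any $p$ consecutive rows of $X(w)$ that begin in $y_0$ have the form $(K_0;K_1T;\ldots;K_NT^N)$. Here $K_b$ consists of $k_b\ge0$ consecutive rows of $y_0$, and $\sum k_b=p$. Since $T$ is unipotent,
\[ H(\tau)=\det(K_0;K_1T^\tau;\ldots;K_NT^{N\tau}) \]
is a polynomial in $\tau$. For positive integers $\tau$ it is a minor of $X(w)$, hence nonnegative. We show that $H(1)>0$.

By Step 2 and Proposition \ref{prop:bounded}, the numbers $\rho_k$ of the approximate solutions stay bounded away from zero. In Proposition \ref{prop:sweep}(c), the block $z_b$ of $X^{(l)}$ is compared with $y_{m(b-N+1)}$ whenever $k+N-1\le b<l$. So the comparison multiplies the distances between blocks by $m$. Using \eqref{ZU} and \eqref{Ujj} and letting $\varepsilon\to0$, we find that for every positive integer $\tau$ there is a $c_\tau>0$ with
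\[ H(\tau)\ge c_\tau H(m\tau). \]
If $H(1)=0$, then $H(m^n)=0$ for all $n$, and $H$ vanishes identically.

To exclude this, write $T=e^M$, where $M$ is strictly upper triangular with ones on the superdiagonal. Let $M_0$ be the matrix that has only these ones, and let $\Theta=\operatorname{diag}(1,\tau,\ldots,\tau^{p-1})$. As $\tau\to\infty$ we have $\Theta(\tau M)\Theta^{-1}\to M_0$, and so $\Theta T^{b\tau}\Theta^{-1}\to e^{bM_0}$. By \eqref{short} the first $k_b$ columns of $K_b$ are independent. Hence the row space of $K_b\Theta^{-1}$ tends to the span of the first $k_b$ coordinate vectors, and the row space of $K_bT^{b\tau}\Theta^{-1}$ tends to the span of the first $k_b$ rows of $e^{bM_0}$.

In the basis $x^j/j!$ of the polynomials of degree $<p$, these rows are the functionals $f\mapsto f^{(i)}(b)$, $0\le i<k_b$. The $p$ functionals obtained for $b=0,\ldots,N$ are independent, by uniqueness of Hermite interpolation. So $H(\tau)\ne0$ for large $\tau$.

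We conclude that $X(w)[n:n+p-1]>0$ for all $n$. By \eqref{product}, $w\in\cW^\circ$.
\end{proof}

We now read off the matrices in the scaling relation. Take $w$ and $\sigma$ from Proposition \ref{prop:fixed}. All stages of the sweep are the same. By Proposition \ref{prop:sweep}(a), the outputs of stage $k+N-1$ are given by matrices $C_n$ and $D_n$ that do not depend on $k\ge0$, acting on the blocks $y_{mk+n}$, $0\le n<mN$. For sequences $c=(c_k)_{k\in\Z}$ of vectors in $\R^r$ put
\[ (\bC c)_k=\sum_{n=0}^{mN-1}C_nc_{mk+n},\qquad (\bD c)_k=\sum_{n=0}^{mN-1}D_nc_{mk+n}. \]
Let $Y$ be the column space of $X(w)$, and let $G$ be the matrix of null vectors of $X(w)$. The first column of $X(w)$ is a constant sequence $\mathbf u=(\ldots,u,u,\ldots)$, where $u\in\R^r$ is a unit vector with positive entries.

\begin{proposition}\label{prop:filters}
The map $c\mapsto(\bC c,\bD c)$ is orthogonal. Moreover $\bD Y=0$, $\bC^TY=Y$ and $\bC^T\mathbf u=\mathbf u/\sqrt m$, and there is a $\theta\in(0,1)$ such that
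\begin{equation}\label{decay2}
 \|G(\bC^T)^nc\|\le\sqrt{p+1}\,\theta^n\|c\|,\qquad c\in\ell^2,\ n\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Far to the right, $\bC$ and $\bD$ agree with $\cC$ and $\cD$ up to a shift of the indices. They also turn translation by $m$ blocks into translation by one block. So orthogonality follows from Proposition \ref{prop:sweep}(a).

We have $\sum_nD_ny_n=0$ and $\sum_nC_ny_n=z_{N-1}=y_0T^{N-1}U$. Multiply by $T^{mk}$ and use $UT^m=TU$. This gives $\bD X(w)=0$ and $\bC X(w)=X(w)T^{N-1}U$. Hence $\bC Y=Y$, $\bC\mathbf u=\sqrt m\,\mathbf u$, and $\bC^T\bC$ is the identity on $Y$.

Up to multiplication by powers of $T$, only finitely many groups of $p+1$ consecutive rows occur in the sweep. So it is $\delta$-regular for some $\delta>0$. Far to the right, the null vectors of its input and of its output are, up to shift and sign, those of $X(w)$. By translation, Proposition \ref{prop:contract} holds for $\bC$ and the null vectors of $X(w)$. Now \eqref{decay2} follows in the same way as \eqref{decay}.
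\end{proof}

\section{The scaling functions and the multiwavelets}
\label{sec:functions}

Orthogonality of the filters does not in general imply that the translates of the scaling functions are orthonormal. The estimate \eqref{decay2} supplies what is missing.

\begin{proposition}\label{prop:cascade}
For the matrices $C_n$ of Proposition \ref{prop:filters}, the first equation in \eqref{scaling} has a solution $\Phi$ in $L^2$, supported in $[0,L]$, whose components have orthonormal integer translates.
\end{proposition}

\begin{proof}
Divide $[0,1)$ into intervals $I_i$ of length $u_i^2$, and let $\Phi_0$ have the components $\chi_{I_i}/u_i$. Put $\Phi_{n+1}(x)=\sqrt m\sum_kC_k\Phi_n(mx-k)$. Define
\[ \Gamma_nc=\sum_kc_k^T\Phi_n(\cdot-k),\qquad (\mathcal Jf)(x)=\sqrt m\,f(mx). \]
Then $\Gamma_{n+1}=\mathcal J\Gamma_n\bC^T$. So every $\Gamma_n$ is an isometry, every $\Phi_n$ is supported in $[0,L]$, and
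\begin{equation}\label{telescope}
 \Gamma_{n+1}-\Gamma_n=\mathcal J^n(\Gamma_1-\Gamma_0)(\bC^T)^n .
\end{equation}
Also $\Gamma_0\mathbf u=\Gamma_1\mathbf u=1$.

Change the signs of the rows of $G$ so that it becomes a block convolution, with an $r\times r$ trigonometric polynomial $\hat G(\xi)$ as its symbol. The equation $Gc=0$ is a recurrence of order $p$ with nonzero extreme coefficients, so its solution space is $Y$. Translation by one block acts on $Y$ as $T$, whose only eigenvectors are the multiples of the first coordinate vector. Hence $\hat G(\xi)$ is invertible for $0<|\xi|\le\pi$, and the kernel of $\hat G(0)$ is spanned by $u$. By Cramer's rule there is an integer $\kappa\ge1$ such that
\[ |\xi|^\kappa|b|\le C|\hat G(\xi)b|,\qquad |\xi|\le\pi,\ b\in\mathbb C^r . \]

Identify $L^2(\R)$ with $\ell^2(\Z;L^2[0,1])$. Then $\Gamma_1-\Gamma_0$ is also a convolution. Its symbol $\hat\Gamma(\xi):\mathbb C^r\to L^2[0,1]$ is a trigonometric polynomial with $\hat\Gamma(0)u=0$. Therefore
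\[ \|\hat\Gamma(\xi)b\|\le C\bigl(|\hat G(0)b|+|\xi||b|\bigr)\le C\bigl(|\hat G(\xi)b|+|\xi||b|\bigr)\le C|\hat G(\xi)b|^{1/\kappa}|b|^{1-1/\kappa}. \]
Parseval's formula and H\"older's inequality give $\|(\Gamma_1-\Gamma_0)c\|\le C\|Gc\|^{1/\kappa}\|c\|^{1-1/\kappa}$. By \eqref{telescope} and \eqref{decay2}, $\|\Gamma_{n+1}-\Gamma_n\|\le C\theta^{n/\kappa}$. So $\Phi_n$ converges in $L^2$, and the limit has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $N=1$ we follow Alpert. We take for $\Phi$ the first $r$ orthonormal Legendre polynomials on $[0,1]$, and we let $\Psi$ complete them to an orthonormal basis of the functions on $[0,1]$ that are polynomials of degree $<r$ on each of $m$ equal subintervals.

Let $N\ge2$. Take $\Phi$ from Proposition \ref{prop:cascade} and define $\Psi$ by \eqref{scaling}. The first condition in the definition of an orthonormal system holds because $(\bC,\bD)$ is orthogonal.

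The locally finite sum $\Gamma c=\sum_kc_k^T\Phi(\cdot-k)$ is defined for every sequence $c$. The map $\Gamma$ is injective by orthonormality, and $\Gamma=\mathcal J\Gamma\bC^T$. So $\Gamma Y$ is a $p$-dimensional subspace of $L^2_{\rm loc}(\R)$. It is invariant under integer translations, and $\mathcal J\Gamma Y=\Gamma Y$. Hence it is invariant under translation by every $k/m^n$ and, being closed, under all translations.

A finite-dimensional space with this property consists of exponential polynomials. Its finite set of exponents is invariant under multiplication by $m$, so the only exponent is $0$. A translation invariant space of polynomials of dimension $p$ is the space of all polynomials of degree $<p$, and so this space is $\Gamma Y$. For $c\in Y$ we have
\[ \int(\Gamma c)(x)\,\Psi(x)\,dx=(\bD\bC^Tc)_0=0 . \]
So the order is $p=rN$.

For completeness, note that the orthogonal projection $\Pi_j$ onto $V_j$ acts locally and reproduces constants. Thus for an interval $I$ of length $m^{-j}$ we have
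\begin{equation}\label{local}
 \|f-\Pi_jf\|_{L^2(I)}\le2\inf_{a\in\R}\|f-a\|_{L^2(I^*)},
\end{equation}
where $I^*$ is a fixed dilate of $I$. If $f$ is continuous with compact support, it follows that $\Pi_jf\to f$ as $j\to\infty$. As $j\to-\infty$, $\Pi_jf$ has a bounded number of nonzero coefficients and each of them tends to zero. So the wavelets form an orthonormal basis of $L^2(\R)$.

To obtain \eqref{moments}, multiply $\Psi$ by an orthogonal matrix that makes the $q\times q$ matrix $\bigl(\int\psi_i(x)x^{p+j-1}dx\bigr)_{i,j}$ upper triangular.

Finally, consider any orthonormal system of type $(m,r,N)$ and order $p'$, and a polynomial $f$ of degree $<p'$. Expand $f\chi_{[-L,L+1]}$ in the translates of $\Phi$ and the wavelets with $j\ge0$. A wavelet whose support meets $(0,1)$ has coefficient zero. So on $(0,1)$ the polynomial $f$ is a combination of translates of the $\phi_i$. On the nonempty interval $(L-\lfloor L\rfloor,1)$ only the translates $\Phi(x+k)$ with $0\le k<\lfloor L\rfloor$ can be nonzero. Hence $p'\le r\lfloor L\rfloor$. For $m>N$ we have $\lfloor L\rfloor=N$.
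\end{proof}

\section{Doubling measures}
\label{sec:doubling}

We now prove Theorem \ref{thm:doubling}. For $p=1$ the weighted Haar system \cite{GirSwe} has the required properties. So let $m=2$, $r=1$ and $N=p\ge2$. The constants $c$ and $C$ depend only on $p$ and on the doubling constant, and inner products of functions are taken in $L^2(\mu)$.

Let $I_{j,k}=2^{-j}[k,k+1)$ and fix a large integer $J$. For $k\ge-2^{2J}$ put $\phi^J_{J,k}=\mu(I_{J,k})^{-1/2}\chi_{I_{J,k}}$. Let $X_J$ be the matrix with rows $\int(1,x,\ldots,x^{p-1})\phi^J_{J,k}\,d\mu$. It is positive by the example in Section \ref{sec:positive}.

Repeated sweeps give positive matrices $X_j$ for $-J\le j<J$. We index the rows of $X_j$ by $k\ge-2^{J+j}$, and we number the stages of the sweep that produces $X_j$ in the same way. Applying the operators $\cC$ and $\cD$ to the functions gives orthonormal families $\phi^J_{j,k}$ and $\psi^J_{j,k}$. The rows of $X_j$ are the moments of the $\phi^J_{j,k}$, and the $\psi^J_{j,k}$ have $p$ vanishing moments.

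Both $\phi^J_{j,k}$ and $\psi^J_{j,k}$ are combinations of the $\phi^J_{j+1,n}$ with $2k-p+1\le n\le2k+p$. This follows from Proposition \ref{prop:sweep}(a), and from (S1) for the first $p-1$ stages. By induction they are supported in $2^{-j}[k-p+1,k+p]$.

\begin{proposition}\label{prop:regular}
All these sweeps are $\delta$-regular, with $\delta>0$ independent of $j$ and $J$.
\end{proposition}

\begin{proof}
Consider the matrix before stage $k$ in the sweep from $X_{j+1}$ to $X_j$, and one of its row indices $i$. Put $n=i+\min(i,k)$ and $I=I_{j+1,n}$. The rows $i,\ldots,i+p$ are the moments of orthonormal functions that are combinations of the $\phi^J_{j+1,n'}$ with $|n'-n|\le C$. These functions are supported in a fixed dilate $I^*$ of $I$. Bessel's inequality and Heine's formula for Hankel determinants give
\[ \Delta(i,i+1)\le\det\Bigl(\int_{I^*}x^{a+b}\,d\mu\Bigr)_{a,b=0}^{p-1}\le C\mu(I)^p|I|^{p(p-1)} . \]

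The stages before stage $k$ move the index $n$ to $i$. Propositions \ref{prop:step}(b) and \ref{prop:sweep}(b) therefore give
\[ A_i^2\ge\Delta_{X_{j+1}}(n,n)\ge\Delta_{X_J}\bigl(2^\nu n,\,2^\nu(n+1)-1\bigr),\qquad \nu=J-j-1 . \]
The last determinant involves $2^\nu+p-1$ consecutive intervals of level $J$. Their union contains $I$ and has length at most $p|I|$. Group them into $p$ consecutive intervals $K_1,\ldots,K_p$, each of length at least $|I|/(2p)$. By Bessel's inequality the determinant can only decrease if we use the moments of the $p$ functions $\mu(K_a)^{-1/2}\chi_{K_a}$ instead. Hence
\[ A_i^2\ge\prod_{a=1}^p\mu(K_a)^{-1}\Bigl(\int_{K_1\times\cdots\times K_p}\prod_{a<b}(t_b-t_a)\,d\mu^{\otimes p}\Bigr)^2\ge c\,\mu(I)^p|I|^{p(p-1)} . \]
In the last step we restricted each $t_a$ to the middle third of $K_a$ and used doubling.

The same lower bound holds for $A_{i+1}^2$, again by doubling. By \eqref{null} the two extreme entries of $g_i$ have modulus at least $c$. Proposition \ref{prop:ends} takes care of the other entries.
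\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:doubling}]
Fix $j$, $k$ and $n>j$, and let $J$ be large. Write $\phi^J_{j,k}=\sum_lc_l\phi^J_{n,l}$, and let $g_l$ be the null vectors of $X_n$. By \eqref{decay} and Proposition \ref{prop:regular},
\[ \sum_l\langle c,g_l\rangle^2\le C\theta^{2(n-j)}, \]
with $\theta<1$ depending only on $p$ and the doubling constant.

Let $M_J$ denote averaging with respect to $\mu$ over the intervals of level $J$. The wavelets annihilate every polynomial $f$ of degree $<p$, so
\[ M_Jf=\sum_l\langle f,\phi^J_{n,l}\rangle\,\phi^J_{n,l}\qquad\text{on }[-2^J,\infty). \]
On $I_{n,i}$ only the terms with $|l-i|<p$ can be nonzero. Since $X_n$ is positive, there is a polynomial $f_i$ of degree $<p$ such that $d_l=c_l-\langle f_i,\phi^J_{n,l}\rangle$ vanishes for $i-p<l\le i$. We have $\langle d,g_l\rangle=\langle c,g_l\rangle$. Solving these equations successively for $d_{i+1},\ldots,d_{i+p-1}$, and using $\delta$-regularity, we get
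\[ \|\phi^J_{j,k}-M_Jf_i\|^2_{L^2(I_{n,i},\mu)}\le\sum_{|l-i|<p}d_l^2\le C\sum_{i-p<l<i}\langle c,g_l\rangle^2 . \]

Let $\mathcal P_n$ be the space of functions on $2^{-j}[k-p+1,k+p]$ that are polynomials of degree $<p$ on each interval of level $n$. Summing over $i$ shows that $\phi^J_{j,k}$ lies within $C\theta^{n-j}$ of $M_J\mathcal P_n$. The space $\mathcal P_n$ is finite-dimensional, and on it $M_J$ converges to the identity. Hence
\begin{equation}\label{compact}
 \limsup_{J\to\infty}\ \operatorname{dist}(\phi^J_{j,k},\mathcal P_n)\le C\theta^{n-j}.
\end{equation}
This holds for every $n$, so the bounded sequence $(\phi^J_{j,k})_J$ is relatively compact in $L^2(\mu)$.

By a diagonal argument we find a sequence $J\to\infty$ along which all the $\phi^J_{j,k}$ and all the filter coefficients converge. Then the $\psi^J_{j,k}$ converge as well. The supports, the orthonormality and the vanishing moments pass to the limit. So do the relations between consecutive levels and their inverses, because they have a bounded number of terms. Thus the limits $\phi_{j,k}$ and $\psi_{j,k}$ have properties (2) and (3), and $\sum_k\langle1,\phi_{j,k}\rangle\phi_{j,k}=1$.

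It remains to prove completeness. Let $\Pi_j$ be the projection onto the closed span of the $\phi_{j,k}$, $k\in\Z$, and let $f$ be continuous with support in $[-R,R]$. The estimate \eqref{local} holds in $L^2(\mu)$, so $\Pi_jf\to f$ as $j\to\infty$.

For $j\to-\infty$, only a bounded number of the $\phi_{j,k}$ meet $[-R,R]$. Fix $\nu\ge1$. By \eqref{compact}, each of them lies within $C\theta^\nu$ of a function $F$ of norm at most $1$ that is a polynomial of degree $<p$ on each interval $I$ of level $j+\nu$. Such a polynomial is at least half its maximum in modulus on a subinterval of length $c|I|$, so doubling gives $\sup_I|F|^2\le C/\mu(I)$. Doubling also implies that both half-lines have infinite measure. So $\mu(I)\to\infty$ for the two intervals of level $j+\nu$ adjacent to $0$, and $F\to0$ uniformly on $[-R,R]$. Hence $\limsup_{j\to-\infty}\|\Pi_jf\|\le C\theta^\nu\|f\|$ for every $\nu$. Thus $\Pi_jf\to0$, and the $\psi_{j,k}$ form an orthonormal basis of $L^2(\mu)$.
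\end{proof}

\end{document}
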